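\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\ssim}{\operatorname{sim}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\La}{\Lambda}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
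\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\extH}{d\text{-}\mathcal{H}}

\title[Semibrick bijections for extended module categories]{A short proof of the semibrick bijections for extended module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta and Zhou proved that the left-finite semibricks in the $d$-extended module category of a finite-dimensional algebra correspond to functorially finite positive torsion classes, to $(d+1)$-term simple-minded collections, and to left-finite wide subcategories. We give a short proof of these bijections in full generality. It uses no silting theory, no $d$-factors and no non-abelian hearts. We show directly that a positive torsion class is functorially finite exactly when it comes from a length heart. The semibrick and the wide subcategory are then read off inside that heart.
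\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $K$ and a finite-dimensional $K$-algebra $\La$. A semibrick is a set of $\La$-modules that obeys Schur's lemma, as the simple modules do. By a theorem of Ringel \cite{R}, the semibricks are the sets of simple objects of the wide subcategories of $\fmod\La$. Asai \cite{A} singled out the left-finite semibricks and matched them with functorially finite torsion classes and with $2$-term simple-minded collections; see also \cite{BY}. The parallel statement for wide subcategories is due to Ingalls and Thomas \cite{IT} in the hereditary case and to Marks and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{MS} in general.

Gupta and Zhou \cite{GZ} carried these results over to the extended module category $\cE=\cD^{[-d+1,0]}(\fmod\La)$, for any $d\geq1$. Their main theorem \cite[Theorem~7.6]{GZ} says that Figure~\ref{fig} is a commutative diagram of bijections, and its companion \cite[Theorem~7.10]{GZ} adds the left-finite wide subcategories. The purpose of this paper is to prove both statements, for all $K$, $\La$ and $d$, by a shorter route. They appear below as Theorems~\ref{main} and~\ref{main2}.

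\begin{figure}[htpb]
\centering
\begin{tikzpicture}[>=stealth, cls/.style={align=center,font=\small}, lab/.style={font=\scriptsize}]
\node[cls] (L) at (-5.2,4.8) {left-finite\\ semibricks in $\cE$};
\node[cls] (X) at (0,4.8) {$(d+1)$-term\\ simple-minded collections};
\node[cls] (R) at (5.2,4.8) {right-finite\\ semibricks in $\cE$};
\node[cls] (H) at (0,2.8) {length bounded hearts\\ contained in $\cD^{[-d,0]}$};
\node[cls] (T) at (-5.2,0) {functorially finite positive\\ torsion classes in $\cE$};
\node[cls] (F) at (5.2,0) {functorially finite positive\\ torsion-free classes in $\cE$};
\draw[->] (X) -- node[lab,above]{$\Pi_L$} (L);
\draw[->] (X) -- node[lab,above]{$\Pi_R$} (R);
\draw[->] (H) -- node[lab,left]{$\ssim$} (X);
\draw[->] (L) -- node[lab,left]{$T$} (T);
\draw[->] (R) -- node[lab,right]{$F$} (F);
\draw[->] (-1.7,2.15) -- node[lab,above left]{$\cH\mapsto\cT_\cH$} (-4.5,0.65);
\draw[->] (-3.9,0.65) -- node[lab,below right]{$\Theta_L$} (-1.1,2.15);
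\draw[->] (1.7,2.15) -- node[lab,above right]{$\cH\mapsto\cF_\cH$} (4.5,0.65);
\draw[->] (3.9,0.65) -- node[lab,below left]{$\Theta_R$} (1.1,2.15);
\draw[->] (-2.7,0.1) -- node[lab,above]{$\cT\mapsto\cT^\perp$} (2.7,0.1);
\draw[->] (2.7,-0.1) -- node[lab,below]{$\cF\mapsto{}^\perp\cF$} (-2.7,-0.1);
\end{tikzpicture}
\caption{The bijections of Gupta and Zhou.}
\label{fig}
\end{figure}

In \cite{GZ}, the bottom triangle of the figure is obtained by passing through silting complexes. This combines Gupta's bijection with torsion classes \cite{Gu}, which is proved by means of cotorsion pairs and has since been generalised in \cite{HZ}, with the correspondences of Koenig and Yang \cite{KY} and of Iyama and Jin \cite{IJ}. The rest of the figure depends on the theory of $d$-factors and exact hearts developed in \cite[\S\S3--6]{GZ}. That theory also yields results on semibricks which are not left-finite, and we do not address those.

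Our proof indexes every set in the figure by the heart $\cH$, and has three steps. First, Wakamatsu's lemma identifies the contravariantly finite positive torsion classes with the bounded hearts in $\cD^{[-d,0]}$.

Second, such a torsion class is covariantly finite if and only if $\cH$ is a length category. In one direction, $d+1$ successive approximations starting from $\La$ produce an exact functor on $\cH$ which bounds lengths. In the other, we apply the cohomology functor of $\cH$ to radical filtrations of $\La$-modules. This bounds the Loewy lengths in $\cH$, so that approximations can be built in finitely many steps. These two arguments replace all of the silting theory.

Finally, $\cH\cap\cE$ is closed under subobjects in $\cH$. Together with Schur's lemma, this shows that the simple objects of $\cH$ lying in $\cE$ form the only semibrick generating the torsion class. It also identifies the associated wide subcategory.

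Apart from standard facts on derived categories and $t$-structures, we quote only Wakamatsu's lemma and the idempotent completeness theorem of Le and Chen. Several of the ideas come from earlier work. The result of the first step is known \cite{AET,Z,GZ}. The closest precedents for the second are the functorial finiteness of length hearts, shown by Coelho Sim\~oes, Pauksztello and Ploog \cite[Corollary~2.12]{CPP}, and Fushimi's characterisation of length hearts by this property \cite[Theorem~5.7]{Fu}. The latter uses silting objects and Koszul duality, and it too bounds lengths by an additive function. Coresolving $\La$ by approximations is a standard device of tilting theory, and radical filtrations bound the dimension of the derived category in \cite{Ro}. In the last step we adapt arguments from the proofs of \cite[Proposition~6.2 and Lemma~7.2]{GZ}, which become brief once they are carried out in an abelian length heart.

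Section~\ref{S2} fixes notation and recalls the general tools. The three steps occupy Sections~\ref{S3}, \ref{S4} and~\ref{S5}, and the two theorems are deduced in Section~\ref{S6}.

\section{Notation and background}\label{S2}

We write $\fmod\La$ for the category of finitely generated right $\La$-modules and $\cD$ for its bounded derived category, which is Hom-finite and Krull--Schmidt. Subcategories are full, closed under isomorphisms and contain $0$, and a set of objects is regarded as a subcategory when convenient. For $\cA,\cB\subseteq\cD$, the subcategory $\cA*\cB$ consists of the middle terms of triangles $A\to M\to B$ with $A\in\cA$ and $B\in\cB$. This operation is associative, and $\cA^{*k}$ is the product of $k$ copies of $\cA$. The extension closure of $\cA$ is $W(\cA)=\bigcup_k\cA^{*k}$. For an abelian category $\cH$, we let $\ssim\cH$ be its set of simple objects up to isomorphism, and we call $\cH$ \emph{length} if all its objects have finite length.

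\subsection{\texorpdfstring{$t$}{t}-structures and intermediate hearts}

Let $(\cD^{\leq0},\cD^{\geq0})$ be the standard $t$-structure, with truncation functors $\sigma_{\leq n}$ and $\sigma_{\geq n}$. We fix $d\geq1$ and put
\[\cE=\cD^{[-d+1,0]}=\cD^{\geq-d+1}\cap\cD^{\leq0}.\]
The truncations satisfy
\begin{equation}\label{adj}
\begin{aligned}
\Hom(X,\sigma_{\leq0}Z)&\cong\Hom(X,Z)&&\text{for }X\in\cD^{\leq0},\\
\Hom(\sigma_{\geq-d+1}X,Z)&\cong\Hom(X,Z)&&\text{for }Z\in\cD^{\geq-d+1}.
\end{aligned}
\end{equation}

A \emph{bounded heart} is the heart $\cH$ of a bounded $t$-structure on $\cD$. This $t$-structure is always denoted by $(\cC^{\leq0},\cC^{\geq0})$. We use the following facts freely \cite[\S1.3]{BBDG}.
\begin{itemize}
\item $\cC^{\leq0}$ and $\cC^{\geq1}$ are each other's Hom-orthogonals in $\cD$. They are the extension closures of the $\cH[i]$ with $i\geq0$ and with $i<0$, respectively.
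\item $\cH$ is abelian, and its short exact sequences are the triangles with terms in $\cH$.
\item There is a cohomological functor $\Ho^0_\cH\colon\cD\to\cH$ which is the identity on $\cH$.
\end{itemize}
The \emph{$d$-extended heart} is $\extH=\cC^{[-d+1,0]}=\cH[d-1]*\cdots*\cH[1]*\cH$.

We call a bounded heart \emph{intermediate} if it lies in $\cD^{[-d,0]}$. This means that $\cC^{\leq0}\subseteq\cD^{\leq0}$ and $\cC^{\geq1}\subseteq\cD^{\geq-d+1}$. By taking orthogonals, it is equivalent to either of the chains
\begin{equation}\label{int}
\cD^{\leq-d}\subseteq\cC^{\leq0}\subseteq\cD^{\leq0},\qquad
\cD^{\geq1}\subseteq\cC^{\geq1}\subseteq\cD^{\geq-d+1}.
\end{equation}

\subsection{Approximations}

A \emph{left $\cA$-approximation} of $X$ is a morphism $X\to A$ with $A\in\cA$ through which every morphism from $X$ to $\cA$ factors. If every object of an ambient category has one, $\cA$ is \emph{covariantly finite} in that category. The dual notions are \emph{right approximation} and \emph{contravariantly finite}, and \emph{functorially finite} means both. By Hom-finiteness, the category $\add L$ of summands of finite sums of copies of an object $L$ is covariantly finite in $\cD$.

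The triangles in the next lemma, Wakamatsu's lemma, come from minimal approximations.

\begin{lemma}[{\cite[Lemma~2.1]{J} and its dual}]\label{wak}
Let $\cU\subseteq\cD$ be closed under extensions and direct summands, and let $Z\in\cD$.
\begin{enumerate}
\item If $Z$ has a right $\cU$-approximation, there is a triangle $U\to Z\to V$ with $U\in\cU$ and $\Hom(\cU,V)=0$.
\item If $Z$ has a left $\cU$-approximation, there is a triangle $Z\to U\to Z'$ with $U\in\cU$ and $\Hom(Z',\cU[1])=0$.
\end{enumerate}
\end{lemma}

We also need Chen's triangulated version of a theorem of Gentle and Todorov, whose proof we recall.

\begin{lemma}[\cite{C}]\label{GT}
If $\cA$ and $\cB$ are covariantly finite in $\cD$, then so is $\cA*\cB$.
\end{lemma}

\begin{proof}
Given $X$, choose a triangle $N\xrightarrow{k}X\xrightarrow{b}B$ with $b$ a left $\cB$-approximation, and a left $\cA$-approximation $a\colon N\to A$. Let $M$ be the cone of $\binom{k}{-a}\colon N\to X\oplus A$. The octahedral axiom for $N\to X\oplus A\to X$ gives a triangle $A\to M\to B$.

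Consider $f\colon X\to M'$ and a triangle $A'\xrightarrow{u}M'\xrightarrow{v}B'$ with $A'\in\cA$ and $B'\in\cB$. As $vf$ factors through $b$, we have $vfk=0$. So $fk$ factors through $u$, and hence $fk=uha$ for some $h\colon A\to A'$. Then $(f,uh)\colon X\oplus A\to M'$ factors through $M$. Thus $X\to M$ is a left $(\cA*\cB)$-approximation.
\end{proof}

\subsection{Semibricks and simple-minded collections}

\begin{definition}[\cite{GZ,KY}]
A \emph{semibrick} is a set $\cS$ of non-zero, pairwise non-isomorphic objects of $\cD$ such that every morphism between members of $\cS$ is zero or invertible, and $\Hom(\cS,\cS[i])=0$ for $i<0$. A \emph{simple-minded collection} is a semibrick $\cX$ with $\thick\cX=\cD$. It is \emph{$(d+1)$-term} if $\cX\subseteq\cD^{[-d,0]}$. All of these are taken up to isomorphism.
\end{definition}

The following result is well known; see \cite{AN} and \cite[Proposition~5.4]{KY}. We include the standard reordering argument to show that it needs no silting objects. It uses the theorem of Le and Chen \cite{LC}: \emph{a triangulated category with a bounded $t$-structure is idempotent complete}.

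\begin{proposition}\label{smc}
The map $\cH\mapsto\ssim\cH$ is a bijection from intermediate length hearts to $(d+1)$-term simple-minded collections, with inverse $W$.
\end{proposition}

\begin{proof}
If $\cH$ is a length bounded heart, then $\cH=W(\ssim\cH)$, and $\ssim\cH$ is simple-minded by Schur's lemma and boundedness.

Conversely, let $\cX$ be simple-minded. For $i<j$, a morphism from $\cX[j]$ to $\cX[i+1]$ is zero or invertible, so
\[\cX[i]*\cX[j]\subseteq\cX[j]*\cX[i].\]
Hence any product of shifts of $\cX$ is contained in the product with the shifts sorted in decreasing order. Let $\cN$, $\cU$ and $\cV$ be the extension closures of the $\cX[i]$ with $i\in\mathbb{Z}$, $i\geq0$ and $i\leq0$, respectively. Sorting gives $\cN=\cU[1]*\cV$ and $\cU=\cU[1]*W(\cX)$. Since $\Hom(\cU[1],\cV)=0$, the pair $(\cU,\cV)$ is a bounded $t$-structure on the triangulated subcategory $\cN$, with heart $W(\cX)$. By \cite{LC}, $\cN$ is thick, so $\cN=\cD$.

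Every object of $W(\cX)$ has a finite filtration with factors in $\cX$. In particular, a non-zero subobject of $X\in\cX$ contains some $X'\in\cX$, and the inclusion $X'\to X$ must be invertible. So $W(\cX)$ is length and $\ssim W(\cX)=\cX$. Lastly, $\cX$ lies in $\cD^{[-d,0]}$ if and only if $W(\cX)$ does.
\end{proof}

\section{From positive torsion classes to hearts}\label{S3}

This section matches intermediate hearts with contravariantly finite positive torsion classes. Its statements are known, by \cite{AET}, \cite[\S1]{Z} and \cite[\S3]{GZ}, and we give direct proofs.

For $\cY\subseteq\cE$ put
\begin{align*}
\cY^\perp&=\{Z\in\cE\mid\Hom(\cY,Z)=0\},\\
\cY^{\perp_{\leq0}}&=\{Z\in\cE\mid\Hom(\cY,Z[j])=0\text{ for all }j\leq0\},
\end{align*}
and define ${}^\perp\cY$ and ${}^{\perp_{\leq0}}\cY$ dually.

\begin{definition}[\cite{Gu}]
A \emph{positive torsion pair} is a pair $(\cT,\cF)$ of subcategories of $\cE$ with $\cT={}^\perp\cF$, $\cF=\cT^\perp$ and $\Hom(\cT,\cF[j])=0$ for all $j\leq0$. Its members are called a \emph{positive torsion class} and a \emph{positive torsion-free class}. Unless stated otherwise, their finiteness properties refer to approximations in $\cE$.
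\end{definition}

\begin{lemma}\label{gen}
Each $\cY\subseteq\cE$ lies in a smallest positive torsion class $T(\cY)$, and $T(\cY)^\perp=\cY^{\perp_{\leq0}}$. Dually, $\cY$ lies in a smallest positive torsion-free class $F(\cY)$.
\end{lemma}

\begin{proof}
Put $\cF=\cY^{\perp_{\leq0}}$ and $\cT={}^{\perp_{\leq0}}\cF$, so that $\cY\subseteq\cT$ and $\cF=\cT^{\perp_{\leq0}}$. For $Z\in\cF$ and $j\leq0$, \eqref{adj} shows that $\sigma_{\leq0}(Z[j])\in\cF$. A second use of \eqref{adj} gives ${}^\perp\cF={}^{\perp_{\leq0}}\cF=\cT$. Dually $\cT^\perp=\cF$, so $(\cT,\cF)$ is a positive torsion pair. Any positive torsion pair $(\cT',\cF')$ with $\cY\subseteq\cT'$ has $\cF'\subseteq\cF$, and hence $\cT\subseteq\cT'$.
\end{proof}

For an intermediate heart $\cH$, we have $\cE\subseteq\cC^{[-d+1,d]}$ by \eqref{int}, so we may define
\begin{equation}\label{TH}
\cT_\cH=\cC^{\leq0}\cap\cE=\extH\cap\cE,\qquad
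\cF_\cH=\cC^{\geq1}\cap\cE=\extH[-d]\cap\cE.
\end{equation}
For a positive torsion pair $(\cT,\cF)$, we follow \cite{GZ} in setting
\begin{equation}\label{Theta}
\Theta_L(\cT)=\Theta_R(\cF)=(\cD^{\leq-d}*\cT)\cap(\cF[1]*\cD^{\geq0}).
\end{equation}

\begin{lemma}\label{pair}
Let $\cH$ be an intermediate heart. Then $(\cT_\cH,\cF_\cH)$ is a positive torsion pair and $\cT_\cH$ is contravariantly finite. Moreover, $\sigma_{\geq-d+1}(\cC^{\leq0})\subseteq\cT_\cH$, and
\[\cC^{\leq0}=\cD^{\leq-d}*\cT_\cH,\qquad\cC^{\geq1}=\cF_\cH*\cD^{\geq1}.\]
In particular, $\Theta_L(\cT_\cH)=\Theta_R(\cF_\cH)=\cH$.
\end{lemma}

\begin{proof}
Clearly $\Hom(\cT_\cH,\cF_\cH[j])=0$ for $j\leq0$. For $Z\in\cE$, take the triangle $A\to Z\to B$ with $A\in\cC^{\leq0}\subseteq\cD^{\leq0}$ and $B\in\cC^{\geq1}\subseteq\cD^{\geq-d+1}$. Rotating it shows that $A\in\cD^{\geq-d+1}$ and $B\in\cD^{\leq0}$. So $A\in\cT_\cH$ and $B\in\cF_\cH$, and $A\to Z$ is a right $\cT_\cH$-approximation. If $Z\in{}^\perp\cF_\cH$, then $Z$ is a summand of $A$ and lies in $\cT_\cH$. Dually, $\cT_\cH^\perp=\cF_\cH$.

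For $X\in\cC^{\leq0}$, the outer terms of the triangle $X\to\sigma_{\geq-d+1}X\to(\sigma_{\leq-d}X)[1]$ lie in $\cC^{\leq0}$, so the middle term lies in $\cT_\cH$. This proves the formula for $\cC^{\leq0}$, and the one for $\cC^{\geq1}$ is dual.
\end{proof}

\begin{proposition}\label{contra}
The map $\cH\mapsto\cT_\cH$ is a bijection from intermediate hearts to contravariantly finite positive torsion classes, with inverse $\Theta_L$.
\end{proposition}

\begin{proof}
By Lemma~\ref{pair}, only surjectivity remains. Let $(\cT,\cF)$ be a positive torsion pair with $\cT$ contravariantly finite, and put
\[\cU=\{X\in\cD^{\leq0}\mid\Hom(X,\cF)=0\},\qquad\cV=\{Y\in\cD\mid\Hom(\cU,Y)=0\}.\]
Both are closed under extensions and summands, and $\cU\cap\cE=\cT$. By \eqref{adj} we have $\sigma_{\geq-d+1}(\cU)\subseteq\cT$. Thus $\cU=\cD^{\leq-d}*\cT$, and positivity gives $\cU[1]\subseteq\cU$. It also follows that every morphism from $\cU$ to $\cE$ factors through $\cT$, so a right $\cT$-approximation of an object of $\cE$ is a right $\cU$-approximation. By Lemma~\ref{wak}(1), $\cE\subseteq\cU*\cV$. Therefore
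\[\cD=\cD^{\leq-d}*\cE*\cD^{\geq1}\subseteq\cU*\cU*\cV*\cV=\cU*\cV.\]
So $(\cU,\cV[1])$ is a $t$-structure with $\cD^{\leq-d}\subseteq\cU\subseteq\cD^{\leq0}$. These inclusions make it bounded, and its heart $\cH$ is intermediate with $\cT_\cH=\cT$.
\end{proof}

\section{Functorial finiteness and length hearts}\label{S4}

We now determine the hearts for which $\cT_\cH$ is also covariantly finite. We first show that Loewy lengths in an intermediate length heart are bounded.

\begin{lemma}\label{loewy}
Let $\cH$ be an intermediate length heart. Then $\cH=(\add L)^{*N}$ for some semisimple $L\in\cH$ and some integer $N$.
\end{lemma}

\begin{proof}
Put $G=\bigoplus_{i=0}^d(\La/\rad\La)[i]$, choose $r\geq1$ with $(\rad\La)^r=0$, and let $m=r(d+1)$. Truncations and radical filtrations give
\[\cH\subseteq\cD^{[-d,0]}=(\fmod\La)[d]*\cdots*\fmod\La\subseteq(\add G)^{*m}.\]
Let $n$ be the length of $\Ho^0_\cH(G)$ in $\cH$, and let $L$ be the direct sum of its composition factors. The category $\cA_k=(\add L)^{*k}$ consists of the objects of $\cH$ having a $k$-step filtration with factors in $\add L$. Like $\add L$, it is closed under finite sums, subobjects and quotients in $\cH$. In particular $\Ho^0_\cH(\add G)\subseteq\cA_n$.

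A triangle $X\to Y\to Z$ makes $\Ho^0_\cH(Y)$ an extension of a subobject of $\Ho^0_\cH(Z)$ by a quotient of $\Ho^0_\cH(X)$. By induction, $\Ho^0_\cH$ sends $(\add G)^{*m}$ into $\cA_{mn}$. As $\Ho^0_\cH$ is the identity on $\cH$, we get $\cH=\cA_{mn}$.
\end{proof}

\begin{proposition}\label{length}
An intermediate heart $\cH$ is length if and only if $\cT_\cH$ is covariantly finite in $\cE$.
\end{proposition}

\begin{proof}
Suppose that $\cH$ is length. By Lemmas~\ref{loewy} and~\ref{GT}, $\cH$ is covariantly finite in $\cD$, and hence so is $\extH$. Let $Z\to M$ be a left $\extH$-approximation of $Z\in\cE$. Then $\sigma_{\geq-d+1}M$ lies in $\cT_\cH=\extH\cap\cE$ by Lemma~\ref{pair}. By \eqref{adj}, the composite $Z\to M\to\sigma_{\geq-d+1}M$ is a left $\cT_\cH$-approximation.

Conversely, suppose that $\cT_\cH$ is covariantly finite in $\cE$. We first check that $\cC^{\leq0}$ is covariantly finite in $\cD$. Represent an object of $\cD$ by a right bounded complex $P$ of finitely generated projectives. The subcomplex $P^{>n}$ of terms of degree greater than $n$ satisfies $\Hom(P^{>n},\cD^{\leq n})=0$, so $P\to P/P^{>n}$ is a left $\cD^{\leq n}$-approximation. Next, $P\to\sigma_{\geq-d+1}(P/P^{>0})$ is a left $\cE$-approximation, which can be followed by a left $\cT_\cH$-approximation. Thus $\cD^{\leq-d}$ and $\cT_\cH$ are covariantly finite in $\cD$. By Lemma~\ref{GT}, so is $\cC^{\leq0}=\cD^{\leq-d}*\cT_\cH$.

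Starting from $Z_0=\La$, Lemma~\ref{wak}(2) now gives triangles
\[Z_j\to Q_j\to Z_{j+1}\qquad(0\leq j\leq d)\]
with $Q_j\in\cC^{\leq0}$ and $\Hom(Z_{j+1},\cC^{\leq-1})=0$. Also $\Hom(Z_0,\cC^{\leq-1})=0$, because $\cC^{\leq-1}\subseteq\cD^{\leq-1}$. Hence $Q=\bigoplus_jQ_j$ lies in $\cC^{\leq0}$ and satisfies $\Hom(Q,\cC^{\leq-1})=0$. It follows that
\[\Hom(Q,M[i])=0\qquad\text{for }M\in\cH\text{ and }i\neq0,\]
so $\Hom(Q,-)$ is exact on $\cH$. If $M\in\cH$ also has $\Hom(Q,M)=0$, the triangles give
\[\Ho^{-j}(M)=\Hom(Z_0,M[-j])\cong\Hom(Z_1,M[1-j])\cong\cdots\cong\Hom(Z_{j+1},M[1])=0\]
for $0\leq j\leq d$. Since $M\in\cD^{[-d,0]}$, this forces $M=0$. So $M\mapsto\dim_K\Hom(Q,M)$ is additive on short exact sequences in $\cH$ and positive on non-zero objects. It therefore bounds the length of every chain of subobjects of $M$.
\end{proof}

\section{From length hearts to semibricks}\label{S5}

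In this section we find all semibricks which generate a given class $\cT_\cH$. Part (2) of the next lemma is the first step in the proof of \cite[Proposition~6.2]{GZ}.

\begin{lemma}\label{inside}
Let $\cH$ be an intermediate heart.
\begin{enumerate}
\item If $A\to Z\to B$ is a triangle with $A\in\cH$, $Z\in\cD^{\geq-d+1}$ and $B\in\cC^{\geq0}$, then $A\in\cE$. In particular, $\cH\cap\cE$ is closed under subobjects in $\cH$.
\item If $\cY\subseteq\cE$ satisfies $T(\cY)=\cT_\cH$ and $\Hom(\cY,\cY[i])=0$ for $i<0$, then $\cY\subseteq\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $B[-1]\in\cC^{\geq1}\subseteq\cD^{\geq-d+1}$, so the triangle $B[-1]\to A\to Z$ puts $A$ in $\cD^{\geq-d+1}$. Also $A\in\cH\subseteq\cD^{\leq0}$.

For (2), let $Y\in\cY\subseteq\cC^{\leq0}$. By \eqref{adj}, $\sigma_{\leq0}(Y[-1])$ lies in $\cY^{\perp_{\leq0}}$, which equals $\cF_\cH$ by Lemma~\ref{gen}. Hence $Y[-1]\in\cF_\cH*\cD^{\geq1}=\cC^{\geq1}$, that is, $Y\in\cC^{\geq0}$.
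\end{proof}

\begin{proposition}\label{unique}
Let $\cH$ be an intermediate length heart. Then $\cS_\cH=\ssim\cH\cap\cE$ is the unique semibrick $\cS\subseteq\cE$ with $T(\cS)=\cT_\cH$.
\end{proposition}

\begin{proof}
By Lemma~\ref{gen}, the condition $T(\cS)=\cT_\cH$ is equivalent to $\cS^{\perp_{\leq0}}=\cF_\cH$.

The set $\cS_\cH$ is a semibrick contained in $\cT_\cH$, so $\cF_\cH\subseteq\cS_\cH^{\perp_{\leq0}}$. Let $Z\in\cE$ with $Z\notin\cF_\cH$. By boundedness, there is $j\leq0$ such that $Z[j]$ lies in $\cC^{\geq0}$ but not in $\cC^{\geq1}$. This gives a triangle
\[A\to Z[j]\to B\qquad\text{with }0\neq A\in\cH\text{ and }B\in\cC^{\geq1}.\]
Choose a simple subobject $S$ of $A$. Lemma~\ref{inside}(1) shows first that $A\in\cE$ and then that $S\in\cS_\cH$. Since $\Hom(S,Z[j])\cong\Hom(S,A)\neq0$, we have $Z\notin\cS_\cH^{\perp_{\leq0}}$. Thus $T(\cS_\cH)=\cT_\cH$.

Now let $\cS\subseteq\cE$ be any semibrick with $T(\cS)=\cT_\cH$. By Lemma~\ref{inside}(2), $\cS\subseteq\cH$. A non-zero object of $\cH\cap\cE$ does not lie in $\cF_\cH=\cS^{\perp_{\leq0}}$, and $\cH$ has no negative extensions. Therefore
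\begin{equation}\label{detect}
\Hom(\cS,A)\neq0\qquad\text{for every non-zero }A\in\cH\cap\cE.
\end{equation}
Let $A$ be a non-zero subobject in $\cH$ of some $S\in\cS$. By Lemma~\ref{inside}(1) and \eqref{detect}, there is a non-zero morphism $S'\to A$ with $S'\in\cS$. The composite $S'\to A\hookrightarrow S$ is non-zero, hence invertible, so $A=S$. This proves $\cS\subseteq\cS_\cH$. Equality follows by applying \eqref{detect} and Schur's lemma to each member of $\cS_\cH$.
\end{proof}

\section{The bijections for semibricks and wide subcategories}\label{S6}

It remains to assemble the preceding results.

\subsection{Left/right-finite semibricks}

\begin{definition}[{\cite[Definition~7.5]{GZ}}]
A semibrick $\cS\subseteq\cE$ is \emph{left-finite} if $T(\cS)$ is functorially finite, and \emph{right-finite} if $F(\cS)$ is.
\end{definition}

For a $(d+1)$-term simple-minded collection $\cX$, put
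\[\Pi_L(\cX)=\cX\cap\cE,\qquad\Pi_R(\cX)=\cX[-1]\cap\cE.\]
Together with \eqref{TH} and \eqref{Theta}, this defines every arrow of Figure~\ref{fig}.

\begin{theorem}[{\cite[Theorem~7.6]{GZ}}]\label{main}
Each arrow in Figure~\ref{fig} is a well-defined bijection, the diagram commutes, and each oriented cycle composes to the identity.
\end{theorem}

\begin{proof}
Let $\cH$ range over the intermediate length hearts. By Propositions~\ref{contra} and~\ref{length}, $\cH\mapsto\cT_\cH$ is a bijection onto the functorially finite positive torsion classes, with inverse $\Theta_L$. By Proposition~\ref{unique}, each $\cT_\cH$ equals $T(\cS)$ for exactly one semibrick $\cS\subseteq\cE$, namely $\Pi_L(\ssim\cH)$. So $T$ is a bijection from the left-finite semibricks to these torsion classes, and
\[T\circ\Pi_L\circ\ssim\circ\,\Theta_L=\mathrm{id}.\]
As $\ssim$ is bijective by Proposition~\ref{smc}, so is $\Pi_L$. This settles the left half of the figure.

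For the right half, consider the duality $\bD=\Hom_K(-,K)[d-1]$ from $\cD$ to the bounded derived category of $\La^{\mathrm{op}}$. It moves cohomology from degree $i$ to degree $-d+1-i$. It therefore matches the two $d$-extended module categories, preserves semibricks and functorial finiteness, and satisfies $\bD F(\cS)=T(\bD\cS)$. The assignment $\cH\mapsto\cH'=\bD(\cH[-1])$ is a bijection between the intermediate length hearts for $\La$ and for $\La^{\mathrm{op}}$. The $t$-structure of $\cH'$ has $(\cC')^{\leq0}=\bD(\cC^{\geq1})$, so
\[\cT_{\cH'}=\bD\cF_\cH,\qquad\Pi_L(\ssim\cH')=\bD\,\Pi_R(\ssim\cH).\]
By the left half for $\La^{\mathrm{op}}$, the maps $\cH\mapsto\cF_\cH$, $F$ and $\Pi_R$ are bijections, and $F(\Pi_R(\ssim\cH))=\cF_\cH$.

Finally, Lemma~\ref{pair} gives $\Theta_R(\cF_\cH)=\cH$, $\cT_\cH^\perp=\cF_\cH$ and ${}^\perp\cF_\cH=\cT_\cH$. Thus all six sets are indexed bijectively by $\cH$, and every arrow preserves the index.
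\end{proof}

\subsection{Left-finite wide subcategories}

\begin{definition}[{\cite[Definitions~4.3, 5.3 and~7.8]{GZ}}]
A subcategory $\cW\subseteq\cE$ is \emph{wide} if it is closed under extensions, satisfies $\Hom(\cW,\cW[i])=0$ for $i<0$, and is an abelian category whose short exact sequences are the triangles with terms in $\cW$. It is \emph{left-finite} if $T(\cW)$ is functorially finite.

For a functorially finite positive torsion class $\cT$, give $\cT\cap\Theta_L(\cT)$ the exact structure whose conflations are the triangles with all three terms in it. Then $W_L(\cT)$ consists of those $X$ in this exact category such that every morphism in it with target $X$ is \emph{admissible}, that is, a deflation followed by an inflation.
\end{definition}

\begin{theorem}[{\cite[Theorem~7.10]{GZ}}]\label{main2}
The map $W$ is a bijection from left-finite semibricks to left-finite wide subcategories, and $W_L\circ T=W$ on left-finite semibricks. Consequently, $W_L$ is a bijection from functorially finite positive torsion classes to left-finite wide subcategories.
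\end{theorem}

\begin{proof}
Torsion classes are closed under extensions, so $T(W(\cS))=T(\cS)$ for every $\cS\subseteq\cE$. By Theorem~\ref{main}, a left-finite semibrick has the form $\cS_\cH$ for an intermediate length heart $\cH$. Then $W(\cS_\cH)$ is the Serre subcategory of $\cH$ formed by the objects whose composition factors lie in $\cE$. It is therefore a left-finite wide subcategory with simple objects $\cS_\cH$. So $W$ is well defined and injective.

Let $\cW$ be a left-finite wide subcategory, say $T(\cW)=\cT_\cH$ with $\cH$ length. By Lemma~\ref{inside}(2), $\cW\subseteq\cH$. The inclusion is exact, so $\cW$ is length. Hence $\cW=W(\ssim\cW)$, where $\ssim\cW$ is a semibrick with $T(\ssim\cW)=\cT_\cH$. So $W$ is surjective.

It remains to show that $W_L(\cT_\cH)=W(\cS_\cH)$. The exact category in question is $\cT_\cH\cap\cH=\cH\cap\cE$, which is closed under subobjects in $\cH$ by Lemma~\ref{inside}(1). It thus contains the kernel and the image, taken in $\cH$, of each of its morphisms. Such a morphism is therefore admissible exactly when its cokernel in $\cH$ lies in $\cE$. Since all subobjects of an object $X\in\cH\cap\cE$ lie in $\cH\cap\cE$, we obtain
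\begin{align*}
X\in W_L(\cT_\cH)&\iff\text{every quotient of $X$ in $\cH$ lies in $\cE$}\\
&\iff\text{every composition factor of $X$ lies in $\cE$}.
\end{align*}
The second equivalence holds because $\cH\cap\cE$ is closed under subobjects and extensions. The last condition says that $X\in W(\cS_\cH)$.
\end{proof}

\end{document}
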